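\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Max}{Max}
\numberwithin{equation}{section}

\begin{document}

\title[Schemes of maximal subbundles]{On schemes of maximal subbundles of stable bundles on a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
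\keywords{Maximal subbundles, Segre invariants, Quot schemes, stability, Murphy's law}
\subjclass[2020]{14H60}

\begin{abstract}
Let $C$ be any smooth complex projective curve of genus $g\ge2$. We prove that every projective scheme is the scheme of maximal subbundles of a stable bundle on $C$. When the rank and corank of the subbundles are large, such a bundle exists in every Segre stratum away from the two ends of Lange's range. We also determine exactly which schemes over the Jacobian arise from maximal line subbundles. The proofs combine a Fourier--Mukai construction with parameter counts for extensions.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This paper determines which schemes can parametrise the maximal subbundles of a stable bundle on a given curve.

Let $C$ be a smooth irreducible complex projective curve of genus $g\ge2$, and let $E$ be a vector bundle of rank $n$ and degree $d$ on $C$. For $0<k<n$, let $a$ be the largest degree of a subbundle of rank $k$. The subbundles of rank $k$ and degree $a$ are called \emph{maximal}. They are the points of a projective Quot scheme, which we denote by $\Max_k(E)$. The \emph{Segre invariant} $s_k(E)=kd-na$ is positive when $E$ is stable, and it divides the moduli space of stable bundles into the \emph{Segre strata}
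$$U_{k,s}(n,d)=\{E\mid s_k(E)=s\},\qquad s\equiv kd \pmod n.$$

For general bundles the picture is well understood. Russo and Teixidor i Bigas \cite{rt} proved Lange's conjecture that $U_{k,s}(n,d)$ is non-empty for $0<s\le k(n-k)(g-1)$, and showed that its general member has finitely many maximal subbundles. For a general point of the whole moduli space, $\Max_k(E)$ is smooth of the expected dimension, and its cardinality is known when it is finite \cite{ho,ox}. For special bundles there is the detailed study of rank $2$ by Lange and Narasimhan \cite{ln}. In higher rank there are dimension bounds, such as $\dim\Max_k(E)\le k(n-k)$ \cite{ms,pr}. These results leave open the following two problems.

\begin{problem}\label{prob1}
Which schemes are isomorphic to $\Max_k(E)$ for a stable bundle $E$ on $C$, and in which Segre strata do they occur?
\end{problem}

\begin{problem}\label{prob2}
Which schemes over $\operatorname{Pic}^a(C)$ are isomorphic to $\Max_1(E)$ for a stable bundle $E$ on $C$?
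\end{problem}

The closest earlier results known to us concern quivers. Reineke \cite{re} showed that every projective variety is a quiver Grassmannian, and Ringel \cite{ri} showed that any one wild acyclic quiver suffices. The direct analogue of a quiver Grassmannian on a curve parametrises subbundles of slope $\mu(E)$ in a strictly semistable bundle $E$. Problem \ref{prob1} asks for stable bundles, with the Segre invariant prescribed.

Section \ref{back} collects the facts about general bundles that we need. In section \ref{trans} we attach to any coherent sheaf on a moduli space of bundles a bundle on $C$ whose maximal subbundles can be computed. This bundle need not be semistable. Section \ref{ext} contains two parameter counts, which allow us to make it a subquotient of a stable bundle without creating new maximal subbundles. In section \ref{main} we obtain the main theorem.

\medskip
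\noindent{\bf Theorem \ref{thmain}.} \emph{Let $Z$ be a non-empty projective scheme and let $\eps>0$. There is an integer $N$ with the following property. If $\min\{k,n-k\}\ge N$, $s\equiv kd\pmod n$ and
$$\eps\le\frac{s}{k(n-k)}\le g-1-\eps,$$
then there is a stable bundle $E\in U_{k,s}(n,d)$ with $\Max_k(E)\cong Z$.}
\medskip

The scheme $Z$ may be reducible, disconnected or non-reduced. In particular, schemes of maximal subbundles of stable bundles satisfy Murphy's law in the sense of Vakil \cite{va} on each individual curve of genus at least $2$. The interval $(0,g-1)$ cannot be enlarged (Remark \ref{sharp}).

In section \ref{fixed} we keep $k$ fixed and prescribe the isomorphism classes of the subbundles as well. For coprime $k$ and $a$, let $M(k,a)$ be the moduli space of stable bundles of rank $k$ and degree $a$. For a coherent sheaf $\cF$, write $\PP(\cF)=\operatorname{Proj}\operatorname{Sym}\cF$.

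\medskip
\noindent{\bf Theorem \ref{thfixed}.} \emph{Let $\gcd(k,a)=1$, let $\cF\ne0$ be a coherent sheaf on $M(k,a)$ and let $\eps>0$. For all sufficiently large $n$ and all $d$ with
$$\eps\le \frac dn-\frac ak\le g-1-\eps,$$
there is a stable bundle $E$ of rank $n$ and degree $d$ whose maximal subbundles of rank $k$ belong to $M(k,a)$, and such that $\Max_k(E)\cong\PP(\cF)$ over $M(k,a)$.}
\medskip

For $k=1$ the converse also holds, and this solves Problem \ref{prob2} (Corollary \ref{corline}).

\section{Background}\label{back}

All schemes are of finite type over $\mathbb C$. We write $K$ for the canonical bundle of $C$. The largest and smallest Harder--Narasimhan slopes of a bundle $B$ are denoted by $\mu^+(B)$ and $\mu^-(B)$. For coherent sheaves $S$, $Q$ on $C$ we put
\begin{align*}
\chi(S,Q)&=\dim\Hom(S,Q)-\dim\Ext^1(S,Q)\\
&=\rk S\deg Q-\rk Q\deg S-(g-1)\rk S\rk Q.
\end{align*}

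Call a stable bundle $G$ \emph{generic} if every non-empty Quot scheme of subsheaves $S\subset G$ of given rank and degree has dimension $\chi(S,G/S)$. The next proposition is standard (see \cite{la,pr,ho}).

\begin{proposition}\label{generic}
A very general stable bundle of any given rank and degree is generic. If $G$ is generic of rank $R$, then every subsheaf $S$ and every quotient $Q$ of positive rank satisfy
\begin{equation}\label{gap}
\begin{aligned}
\mu(S)&\le\mu(G)-(g-1)\Bigl(1-\frac{\rk S}R\Bigr),\\
\mu(Q)&\ge\mu(G)+(g-1)\Bigl(1-\frac{\rk Q}R\Bigr).
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
On a curve, the stack of exact sequences $0\to S\to G\to Q\to0$ with fixed numerical invariants is smooth of dimension $-\chi(G,G)+\chi(S,Q)$. The stack of bundles $G$ has dimension $-\chi(G,G)$. So the fibre over a general $G$ is empty or has dimension $\chi(S,Q)$. There are only countably many numerical types, which gives the first assertion. Both inequalities are restatements of $\chi(S,G/S)\ge0$.
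\end{proof}

\begin{remark}\label{dual}
The inequalities \eqref{gap} imply that $G$ is stable. They hold for $G$ if and only if they hold for $G^*$.
\end{remark}

We shall also use the following case of Hirschowitz's theorem that a tensor product of two general bundles is non-special.

\begin{proposition}\label{hirsch}\cite{hi,rt}
If $(G_1,G_2)$ is a general pair of stable bundles of given ranks and degrees and $\mu(G_2)-\mu(G_1)\le g-1$, then $\Hom(G_1,G_2)=0$.
\end{proposition}

Finally we recall relative duality. Let $\mathcal V$ be a vector bundle on $C\times T$ and $q:C\times T\to T$ the projection. The sheaf $R^1q_*(\mathcal V\otimes K)$ commutes with base change and with tensoring by coherent sheaves on $T$. For every coherent sheaf $\mathcal N$ on $T$,
\begin{equation}\label{duality}
\Hom\bigl(R^1q_*(\mathcal V\otimes K),\mathcal N\bigr)=\Hom(\mathcal V,q^*\mathcal N).
\end{equation}
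Here and below, pull-backs from $C$ are omitted from the notation.

\section{Transforms of coherent sheaves}\label{trans}

Fix coprime integers $\kappa\ge1$ and $\alpha$. Put $\lambda=\alpha/\kappa$ and $M=M(\kappa,\alpha)$. The variety $M$ is projective, and there is a universal bundle $\cU$ on $C\times M$. Let $p$ and $q$ be the projections to $C$ and $M$. For a bundle $E$ on $C$, define
$$\cT(E)=R^1q_*(\cU\otimes E^*\otimes K).$$
The fibre of this sheaf at $F\in M$ is $\Hom(F,E)^*$.

\begin{lemma}\label{quot}
Suppose that $\cT(E)\ne0$ and that
\begin{equation}\label{P}
\mu(S)\le\lambda\quad\text{for every subsheaf $S\subset E$ with $0<\rk S\le\kappa$.}
\end{equation}
Then the maximal subbundles of $E$ of rank $\kappa$ belong to $M$, and $\Max_\kappa(E)\cong\PP(\cT(E))$ over $M$.
\end{lemma}

\begin{proof}
Let $F\in M$. A non-zero map $F\to E$ is injective, because otherwise its image would have slope greater than $\lambda$. Such a map exists for some $F$, since $\cT(E)\neq0$. By \eqref{P}, the maximal degree in rank $\kappa$ is therefore $\alpha$. Again by \eqref{P}, every subsheaf of rank $\kappa$ and degree $\alpha$ is semistable, and hence stable.

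A $T$-point of $\Max_\kappa(E)$ is thus a family of stable subbundles. It has the form $(1\times t)^*\cU\otimes q^*\mathcal N^{-1}$, for a unique morphism $t:T\to M$ and a line bundle $\mathcal N$ on $T$. By \eqref{duality}, its inclusion in $E$ corresponds to a surjection $t^*\cT(E)\to\mathcal N$. This is well defined up to an isomorphism of $\mathcal N$, because stable bundles are simple.

Conversely, such a surjection gives a map $(1\times t)^*\cU\otimes q^*\mathcal N^{-1}\to E$ which is non-zero, and so injective, on each fibre. It is then injective with cokernel flat over $T$. The two constructions are inverse to each other.
\end{proof}

The next proposition shows that $\cT(E)$ is arbitrary, up to a twist. For $\kappa=1$ the construction is Mukai's Fourier transform \cite{mu} restricted to $C$. If in addition $\cF=\cO_M$, it gives the bundles of Raynaud \cite{ra}; for related bundles in higher rank see \cite{he}. The computation along the diagonal is of a kind that goes back to \cite{nr}.

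\begin{proposition}\label{transform}
Let $\cF\ne0$ be a coherent sheaf on $M$ and let $\eta$ be a rational number with $0<\eta<1/\kappa^2$. There is a bundle $B$ on $C$ such that
\begin{itemize}
\item[(i)] $\cT(B)$ is the tensor product of $\cF$ with a line bundle;
\item[(ii)] $\mu^+(B)\le\lambda+\eta$.
\end{itemize}
Moreover $B$ satisfies \eqref{P}, and so $\Max_\kappa(B)\cong\PP(\cF)$.
\end{proposition}

\begin{proof}
Let $\cO(1)$ be ample on $M$ and put
$$A=p_*\bigl(\cU^*\otimes q^*\cF(m)\bigr),\qquad B=A^*,$$
where $m$ is large. The sheaf $\cU^*\otimes q^*\cF$ is flat over $C$, so $A$ is locally free. By Serre's theorem the higher direct images under $p$ vanish.

(i) Let $r:C\times M\times M\to M\times M$ be the projection, and use subscripts for pull-backs from the two copies of $M$. We first show that
$$\cD:=R^1r_*(\cU_1\otimes\cU_2^*\otimes K)$$
is the structure sheaf of the diagonal $\Delta$. Its fibre at $(F_1,F_2)$ is $\Hom(F_1,F_2)^*$. Hence $\cD$ is a line bundle on a closed subscheme $\Delta'$ with the same support as $\Delta$. By \eqref{duality}, the identity of $\cD$ gives a map $\cU_1\to\cU_2\otimes r^*\cD$ on $C\times\Delta'$. This map is non-zero on every fibre, so it is an isomorphism. The two projections $\Delta'\to M$ therefore agree, that is, $\Delta'\subset\Delta$. The trace gives a surjection $\cD|_\Delta\to\cO_\Delta$, and it follows that $\cD\cong\cO_\Delta$.

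Now compute in two ways the first direct image of
$$\cU_1\otimes\cU_2^*\otimes K\otimes\cF(m)_2$$
under the projection of $C\times M\times M$ to the first copy of $M$. If we push forward first along the second copy of $M$, we obtain $R^1q_*(\cU\otimes A\otimes K)=\cT(B)$. If we push forward first along $C$, then Serre's theorem for $\mathrm{pr}_1:M\times M\to M$ shows that, for large $m$, we obtain
$$\mathrm{pr}_{1*}\bigl(\cD\otimes\cF(m)_2\bigr)=\cF(m).$$

(ii) Choose a generic bundle $P$ of slope $\lambda+g-1+\eta$ and of rank greater than $(g-1)\kappa/\eta$. By \eqref{gap}, every non-zero quotient bundle of $P$ of rank at most $\kappa$ has slope greater than $\lambda+2g-2$. Hence
$$H^1(F^*\otimes P)=\Hom(P,F\otimes K)^*=0\qquad\text{for all }F\in M.$$
So $R^1q_*(\cU^*\otimes P)=0$. The Leray spectral sequences for $p$ and $q$ now give, for large $m$,
$$H^1(C,A\otimes P)=H^0\bigl(M,R^1q_*(\cU^*\otimes P)\otimes\cF(m)\bigr)=0.$$
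If $B'\ne0$ is a subbundle of $B$, then $B'^*$ is a quotient of $A$, and so $H^1(B'^*\otimes P)=0$. By Riemann--Roch, $\mu(P)-\mu(B')\ge g-1$. This proves (ii).

A sheaf of rank at most $\kappa$ and slope greater than $\lambda$ has slope at least $\lambda+1/\kappa^2$. So (ii) implies \eqref{P}, and Lemma \ref{quot} applies.
\end{proof}

To obtain an arbitrary projective scheme, we use a familiar space of extensions.

\begin{lemma}\label{embed}
For $\kappa\ge4$, the variety $M(\kappa,1)$ has a closed subscheme isomorphic to $\PP^{(\kappa-1)(g-1)}$.
\end{lemma}

\begin{proof}
Let $G$ be generic of rank $\kappa-1$ and degree $1$. By \eqref{gap}, $H^0(G)=0$. The non-split extensions
$$0\to\cO_C\to F\to G\to0$$
are parametrised by the lines in $H^1(G^*)$, which form a projective space of dimension $(\kappa-1)(g-1)$.

Each such $F$ is stable. Indeed, a destabilising subbundle has positive degree, and so does its image in $G$. That image must be all of $G$, and the subbundle then splits the extension.

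We therefore have a morphism from this projective space to $M(\kappa,1)$. Suppose that two $T$-points have the same image. Locally on $T$, the two families of bundles are isomorphic. Since $H^0(G)=0$, an isomorphism preserves the subbundle $\cO$. Since $G$ is simple, it acts on both $\cO$ and $G$ by units of $\cO_T$. The two extension classes thus differ by a unit, and the two $T$-points coincide. Our morphism is a proper monomorphism, hence a closed immersion.
\end{proof}

\section{Two parameter counts}\label{ext}

The first lemma is a quantitative form of the stability of general extensions, which was proved in \cite{rt}. For a subsheaf $S$ of a bundle $E'$, write
$$\delta(S)=\mu(E')\rk S-\deg S.$$

\begin{lemma}\label{twostep}
Let $G_1$, $G_2$ be generic bundles with $0<\gamma:=\mu(G_2)-\mu(G_1)<g-1$. Let
$$0\to G_1\to E'\to G_2\to0$$
be a very general extension, of rank $n'$. For a subsheaf $S\subset E'$ of rank $r$, let $j_1$ be the corank of $S\cap G_1$ in $G_1$, and let $j_2$ be the rank of the image of $S$ in $G_2$. Then
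\begin{equation}\label{defect}
\delta(S)\ge\gamma\,\frac{r(n'-r)}{n'}+\frac{g-1-\gamma}2\,\min\{j_1,j_2\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $S_1=S\cap G_1$, let $S_2\subset G_2$ be the image of $S$, and put $Q_i=G_i/S_i$. The class of the extension lies in the kernel of the surjection
$$\Ext^1(G_2,G_1)\to\Ext^1(S_2,Q_1).$$
This kernel has codimension at least $-\chi(S_2,Q_1)$. The pairs $(S_1,S_2)$ with given ranks and degrees depend on $\chi(S_1,Q_1)+\chi(S_2,Q_2)$ parameters. Since the extension is very general, we must have
$$\chi(S_1,Q_1)+\chi(S_2,Q_2)+\chi(S_2,Q_1)\ge0.$$
Put $r_1=\rk S_1$ and $q_2=\rk Q_2$. The additivity of $\chi$ and the stability of $G_1$ and $G_2$ give
$$\chi(S,E'/S)\ge\chi(S_1,Q_2)\ge r_1q_2(\gamma-g+1).$$
Since $\chi(S,E'/S)=n'\delta(S)-(g-1)r(n'-r)$, this says that
$$n'\delta(S)\ge\gamma r(n'-r)+(g-1-\gamma)\bigl(r(n'-r)-r_1q_2\bigr).$$
Finally, $r=r_1+j_2$ and $n'-r=j_1+q_2$, so
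$$r(n'-r)-r_1q_2\ge\max\{j_1r,\ j_2(n'-r)\}\ge\frac{n'}2\min\{j_1,j_2\}.\qedhere$$
\end{proof}

In the second lemma, one end of the extension is an arbitrary bundle.

\begin{lemma}\label{small}
Fix a bundle $B$, an integer $t\ge1$ and a bounded interval $J$. Let $G$ be a bundle of slope $\nu\in J$ which satisfies \eqref{gap}. If its rank $R$ is sufficiently large in terms of $B$, $t$ and $J$, then the following hold.
\begin{itemize}
\item[(i)] For a general extension $0\to B\to P\to G\to0$, we have $\Hom(P,T)=0$ for all stable $T$ with $\rk T\le t$ and $\mu(T)\le\nu+\frac1{2t}$.
\item[(ii)] For a general extension $0\to G\to P\to B\to0$, we have $\Hom(T,P)=0$ for all stable $T$ with $\rk T\le t$ and $\mu(T)\ge\nu-\frac1{2t}$.
\end{itemize}
\end{lemma}

\begin{proof}
By Remark \ref{dual}, it is enough to prove (i). Put $\tau=(g-1)t/R$, and assume that $\tau<\frac12$. By \eqref{gap},
\begin{equation}\label{nohom}
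\Hom(G,V)=0\quad\text{if $V$ is semistable, $\rk V\le t$, $\mu(V)<\nu+1-\tau$.}
\end{equation}

We claim that, if $H$ is a coherent sheaf of rank at most $t$ which is a quotient of a direct sum of copies of $G$, then
\begin{equation}\label{hombound}
\dim\Hom(G,H)\le R(\deg H-\nu\rk H)+(g-1)t^2.
\end{equation}
The torsion of $H$ contributes $R$ times its length. Let $V$ be a Harder--Narasimhan factor of $H$ modulo torsion. Then $\mu(V)\ge\nu$. Take an effective divisor $D$ of degree $\lfloor\mu(V)-\nu+\tau\rfloor$. By \eqref{nohom}, $\Hom(G,V(-D))=0$. Hence
$$\dim\Hom(G,V)\le R\rk V\deg D\le R(\deg V-\nu\rk V)+(g-1)t\rk V.$$
Summing over the factors proves \eqref{hombound}.

Now let $T$ be as in (i). By \eqref{nohom}, $\Hom(G,T)=0$. So a non-zero map $P\to T$ restricts to a non-zero map $u:B\to T$, and the class of $P$ lies in the kernel of
$$u_*:\Ext^1(G,B)\to\Ext^1(G,T).$$
The existence of $u$ forces $\mu(T)\ge\mu^-(B)$. The pairs $(T,u)$ therefore lie in a bounded family, whose dimension is at most a constant $c$ depending only on $B$, $t$ and $J$.

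It remains to estimate the rank of $u_*$. Let $I=u(B)$. Define $I\subset T'\subset T$ by requiring $T'/I$ to be the image of the evaluation map $\Hom(G,T/I)\otimes G\to T/I$. The map $\Ext^1(G,B)\to\Ext^1(G,I)$ is surjective. The kernel of $\Ext^1(G,I)\to\Ext^1(G,T)$ is a quotient of $\Hom(G,T/I)=\Hom(G,T'/I)$. Riemann--Roch and \eqref{hombound} give
\begin{align*}
\rk u_*&\ge-\chi(G,I)-\dim\Hom(G,T'/I)\\
&\ge R\bigl((g-1)\rk I+\nu\rk T'-\deg T'\bigr)-(g-1)t^2\\
&\ge \tfrac12R-(g-1)t^2.
\end{align*}
The last step uses $\mu(T')\le\mu(T)\le\nu+\frac1{2t}$. When $R$ is large, this lower bound exceeds $c$. A general class then lies in none of the kernels.
\end{proof}

\section{Every projective scheme occurs}\label{main}

\begin{theorem}\label{thmain}
Let $Z$ be a non-empty projective scheme and let $\eps>0$. There is an integer $N$ with the following property. If $\min\{k,n-k\}\ge N$, $s\equiv kd\pmod n$ and
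\begin{equation}\label{range}
\eps\le\frac{s}{k(n-k)}\le g-1-\eps,
\end{equation}
then there is a stable bundle $E\in U_{k,s}(n,d)$ with $\Max_k(E)\cong Z$.
\end{theorem}

\begin{proof}
By Lemma \ref{embed}, we can regard $Z$ as a closed subscheme of some $M(\kappa,1)$. Put $\lambda=1/\kappa$. Apply Proposition \ref{transform} to $\cF=\cO_Z$, with $\eta$ so small that
\begin{equation}\label{eta}
(\kappa+1)\eta<\eps/3.
\end{equation}
We obtain a bundle $B$, of rank $b$ say, with $\mu^+(B)\le\lambda+\eta$ and $\Max_\kappa(B)\cong Z$. It is fixed from now on. The symbols $O(1)$ and $o(1)$ refer to $\min\{k,n-k\}\to\infty$, and are uniform in all the other numerical data.

Put $a=(kd-s)/n$ and
$$\mu'=\frac ak,\qquad\mu=\frac dn,\qquad\mu''=\frac{d-a}{n-k}.$$
Then $\mu'<\mu<\mu''$, and \eqref{range} says that $\eps\le\mu''-\mu'\le g-1-\eps$. Tensoring by a line bundle shifts all three slopes by an integer. We may therefore assume that
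\begin{equation}\label{normal}
\mu''-(g-1)+\frac\eps2\le\lambda\le\mu'+(g-1)-\frac\eps2,
\end{equation}
because the two bounds differ by at least $g-1\ge1$. In particular, the three slopes are bounded.

Choose generic bundles $G_1$, $G_2$ with
\begin{align*}
R_1=\rk G_1&=k-\kappa,&\deg G_1&=a-1,\\
R_2=\rk G_2&=n-b-R_1,&\deg G_2&=d-\deg B-\deg G_1.
\end{align*}
Their slopes are $\mu'+o(1)$ and $\mu''+o(1)$. For $N$ large, the difference $\gamma=\mu(G_2)-\mu(G_1)$ thus lies between $\eps/2$ and $g-1-\eps/2$. By Proposition \ref{hirsch}, we can assume that $\Hom(G_1,G_2)=0$. By \eqref{gap} and \eqref{normal}, for any fixed $t$ and $N$ large,
\begin{equation}\label{margins}
\begin{aligned}
\mu(Q)&\ge\lambda+\eps/3&&\text{for quotients $Q$ of $G_1$ with $0<\rk Q\le t$,}\\
\mu(S)&\le\lambda-\eps/3&&\text{for subsheaves $S$ of $G_2$ with $0<\rk S\le t$.}
\end{aligned}
\end{equation}
In particular, $\Hom(F,G_2)=0$ for all $F\in M(\kappa,1)$.

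Let $E'$ be an extension of $G_2$ by $G_1$ as in Lemma \ref{twostep}, with class $e$ and rank $n'=n-b$. Put
$$W=\Ext^1(B,G_1)\oplus\Ext^1(G_2,B).$$
Cover $C$ by two affine open sets, and choose \v Cech representatives of extension classes which depend linearly on the class. For $w=(u,v)\in W$, reglue $G_1\oplus B\oplus G_2$ by the matrix
$$\begin{pmatrix}1&u&e\\0&1&v\\0&0&1\end{pmatrix}.$$
This gives a family of bundles $E_w$ of rank $n$ and degree $d$, with filtrations $G_1\subset P_w\subset E_w$. Here $P_w$ is the extension of $B$ by $G_1$ with class $u$, and $E_w/G_1$ is the extension of $G_2$ by $B$ with class $v$. Also $E_0=E'\oplus B$. We shall show that $E_w$ has the required properties for general $w$.

\medskip
\noindent\emph{Step 1: every subsheaf $S\subset E_0$ of rank $k$ and degree at least $a$ equals $G_1\oplus F$ for some $F\in\Max_\kappa(B)$.}

Let $S'=S\cap E'$, and let $S_B\subset B$ be the image of $S$. Denote their ranks by $r$ and $\rho$, and let $j_1$, $j_2$ be the numbers attached to $S'$ in Lemma \ref{twostep}. Then
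\begin{equation}\label{ranks}
r-R_1=j_2-j_1=\kappa-\rho=O(1).
\end{equation}
The degree of $S_B$ is bounded above, so $\deg S'\ge\deg G_1-O(1)$. Hence
$$\delta(S')\le\delta(G_1)+O(1)=\gamma\frac{R_1R_2}{n'}+O(1)=\gamma\frac{r(n'-r)}{n'}+O(1).$$
By \eqref{defect}, $\min\{j_1,j_2\}=O(1)$. By \eqref{ranks}, both $j_1$ and $j_2$ are bounded. We can therefore apply \eqref{margins}, and we obtain
\begin{align*}
\deg S&\le\deg G_1-j_1\Bigl(\lambda+\frac\eps3\Bigr)+j_2\Bigl(\lambda-\frac\eps3\Bigr)+\rho(\lambda+\eta)\\
&=a-\frac\eps3(j_1+j_2)+\rho\eta.
\end{align*}
If $j_1+j_2\ge1$, then $\rho\le\kappa+j_1\le(\kappa+1)(j_1+j_2)$, and \eqref{eta} gives $\deg S<a$. So $j_1=j_2=0$ and $\rho=\kappa$.

Now $S'$ is a subsheaf of $G_1$ of full rank, and $\deg S_B\le1$. As $\deg S\ge a$, we must have $S'=G_1$ and $F:=S_B\in\Max_\kappa(B)$. The subsheaf $S/G_1\subset B\oplus G_2$ is the graph of a map $F\to G_2$, and every such map is zero.

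\medskip
\noindent\emph{Step 2: for $w$ near $0$, we have $s_k(E_w)=s$ and $\Max_k(E_w)\cong Z$.}

By Step 1, $E_0$ has no subsheaf of rank $k$ and degree $a+1$. Relative Quot schemes are proper, so the same holds for $w$ near $0$.

Let $X\to W$ be the relative Quot scheme of subsheaves of rank $k$ and degree $a$. Denote its universal subsheaf by $\cS$ and its universal quotient by $\mathcal Q$. Let $Y\subset X$ be the closed subscheme on which the two maps
$$G_1\to\mathcal Q,\qquad\cS\to G_2$$
vanish. It parametrises the subsheaves of rank $\kappa$ and degree $1$ of $P_w/G_1=B$. Hence $Y\cong Z\times W$.

We claim that the fibres $X_0$ and $Y_0$ are equal as schemes. By Step 1, the fibres of $\mathcal Q$ at closed points of $X_0$ have the form $G_2\oplus B/F$. Since $\mu^+(B)\le\lambda+\eta$, we have
$$\mu^+(B/F)\le\lambda+(\kappa+1)\eta<\lambda+\eps/3$$
whenever $B/F\ne0$. So $\Hom(G_1,B/F)=0$ by \eqref{margins}. We also have $\Hom(G_1,G_2)=0$. By cohomology and base change, the map $G_1\to\mathcal Q$ vanishes on $C\times X_0$. The sheaf $\cS/G_1$ is then a flat family of bundles $F\in M(\kappa,1)$ over $X_0$. As $\Hom(F,G_2)=0$, its map to $G_2$ vanishes as well. This proves the claim.

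Let $\mathcal I$ be the ideal of $Y$ in $X$. Since $Y$ is flat over $W$, the restriction $\mathcal I|_{X_0}$ is the ideal of $Y_0$ in $X_0$, which is zero. By Nakayama's lemma, the support of $\mathcal I$ misses $X_0$. By properness, $X=Y$ over a neighbourhood of $0$.

\medskip
\noindent\emph{Step 3: $E_w$ is stable for general $w$.}

Suppose first that $E_0$ has a subsheaf of rank $h$ and slope at least $\mu$. Let $S'$ be its intersection with $E'$, and let $r=\rk S'$. Then $h-b\le r\le h$ and $\deg S'\ge\mu r-O(1)$. As $\deg E'=\mu n'+O(1)$, we get $\delta(S')\le O(1)$. By \eqref{defect}, $\min\{r,n'-r\}=O(1)$. So there is a constant $t$, depending only on $B$ and $\eps$, such that
$$\min\{h,n-h\}\le t.$$
By properness of Quot schemes, the same restriction holds for subsheaves of $E_w$ of slope at least $\mu$, for $w$ near $0$. If such an $E_w$ is not stable, one of the following two cases therefore occurs.

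\begin{itemize}
\item[(a)] $E_w$ has a stable subbundle $T$ with $\rk T\le t$ and $\mu(T)\ge\mu>\mu'$. By \eqref{gap}, the non-zero subsheaves of $G_2$ of rank at most $t$ have slope at most
$$\mu''-(g-1)+o(1)\le\mu'-\eps+o(1).$$
Hence $\Hom(T,G_2)=0$ and $T\subset P_w$. Since $\mu(T)\ge\mu(G_1)-o(1)$, Lemma \ref{small}(ii) excludes this for general $u$.

\item[(b)] $E_w$ has a stable quotient $T$ with $\rk T\le t$ and $\mu(T)\le\mu<\mu''$. The non-zero quotient bundles of $G_1$ of rank at most $t$ have slope at least $\mu''+\eps-o(1)$. Hence $T$ is a quotient of $E_w/G_1$. Since $\mu(T)\le\mu(G_2)+o(1)$, Lemma \ref{small}(i) excludes this for general $v$.
\end{itemize}

Steps 2 and 3 together prove the theorem.
\end{proof}

\begin{corollary}\label{murphy}
On every curve of genus $g\ge2$, the local ring of any closed point of any scheme of finite type over $\mathbb C$ occurs as a local ring of $\Max_k(E)$, for some stable bundle $E$ and some $k$.
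\end{corollary}

\begin{proof}
Take for $Z$ the projective closure of an affine neighbourhood of the point.
\end{proof}

\begin{remark}\label{sharp}
A stable bundle has $s>0$. Also, every component of $\Max_k(E)$ has dimension at least $s-k(n-k)(g-1)$. So a fixed $Z$ cannot occur in large rank if $s/(k(n-k))\ge g-1+\eps$. In this sense the interval $(0,g-1)$ in \eqref{range} is optimal. We make no claim about strata for which $s/(k(n-k))$ tends to $0$ or to $g-1$, and we have not estimated $N$.
\end{remark}

\section{Subbundles of fixed rank}\label{fixed}

We now keep $k$ fixed, and use the notation of section \ref{trans} with $(\kappa,\alpha)=(k,a)$.

\begin{theorem}\label{thfixed}
Let $\gcd(k,a)=1$, let $\cF\ne0$ be a coherent sheaf on $M(k,a)$ and let $\eps>0$. For all sufficiently large $n$ and all $d$ with
$$\eps\le \frac dn-\frac ak\le g-1-\eps,$$
there is a stable bundle $E$ of rank $n$ and degree $d$ whose maximal subbundles of rank $k$ belong to $M(k,a)$, and such that $\Max_k(E)\cong\PP(\cF)$ over $M(k,a)$.
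\end{theorem}

\begin{proof}
Put $\lambda=a/k$ and $\mu=d/n$. Take $B$ as in Proposition \ref{transform}, with $\eta<\eps$. Then $\mu^+(B)<\mu$. Let $b=\rk B$, and let $G$ be generic of rank $R=n-b$ and degree $d-\deg B$. Its slope $\nu$ satisfies
$$0<\nu-\mu=\frac{b(\mu-\mu(B))}R\le\frac cR,$$
for an integer $c$ which is independent of $n$ and $d$. Consider a general extension
$$0\to B\to E\to G\to0.$$

Suppose that $S$ is a proper non-zero subbundle of $E$ with $\mu(S)\ge\mu$. Since $\mu^+(B)<\mu$, the image of $S$ in $G$ is non-zero and has slope at least $\mu\ge\nu-c/R$. By \eqref{gap}, this image has corank at most $c$. So $\rk(E/S)\le b+c$. Thus $E$ has a stable quotient of rank at most $b+c$ and slope at most $\mu<\nu$. For large $n$, this contradicts Lemma \ref{small}(i). Hence $E$ is stable.

By \eqref{gap}, a non-zero subsheaf of $G$ of rank at most $k$ has slope at most
$$\lambda-\eps+\frac{c+(g-1)k}R,$$
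which is less than $\lambda$ for large $n$. It follows that $\cT(G)=0$. It also follows that $E$ satisfies \eqref{P}, because $B$ does. The exact sequence
$$\cT(G)\to\cT(E)\to\cT(B)\to0$$
gives $\cT(E)\cong\cT(B)$, which is a twist of $\cF$ by a line bundle. Lemma \ref{quot} finishes the proof.
\end{proof}

\begin{corollary}\label{corsub}
If $\gcd(k,a)=1$, then for every non-empty closed subscheme $Z\subset M(k,a)$ there is a stable bundle $E$ such that the classifying map identifies $\Max_k(E)$ with $Z$.
\end{corollary}

\begin{proof}
Take $\cF=\cO_Z$ in Theorem \ref{thfixed}.
\end{proof}

\begin{corollary}\label{corline}
A scheme over $\operatorname{Pic}^a(C)$ is the scheme of maximal line subbundles of a stable bundle on $C$ if and only if it is isomorphic to $\PP(\cF)$ for a non-zero coherent sheaf $\cF$ on $\operatorname{Pic}^a(C)$.
\end{corollary}

\begin{proof}
If the maximal line subbundles of $E$ have degree $a$, then $\cT(E)\ne0$, and \eqref{P} holds with $\kappa=1$. So $\Max_1(E)\cong\PP(\cT(E))$ by Lemma \ref{quot}. The converse is the case $k=1$ of Theorem \ref{thfixed}.
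\end{proof}

\end{document}
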